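\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}

\title{A short proof of representation stability\\ for configuration spaces of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{stepone}{Step 1 (The derivative)}
\newtheorem*{steptwo}{Step 2 (Weight)}
\newtheorem*{stepthree}{Step 3 (Coinvariants)}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}
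\maketitle

\begin{abstract}
Church proved that the rational cohomology of the ordered configuration spaces of a connected orientable manifold of finite type is monotone and uniformly representation stable. We give a short proof of this theorem, with the same stable ranges. It is an induction using one long exact sequence, the Gysin sequence for forgetting a single point. We need no spectral sequence and no knowledge of Euclidean configuration spaces, and the only representation theory is the rule for adding or removing one box.
\end{abstract}

\section{Introduction}

\para{Configuration spaces}
Given a manifold $M$ and a finite set $S$, write $C_S(M)$ for the space of injections $S\to M$. When $S=[n]=\{1,\ldots,n\}$ we write $C_n(M)$. The group $S_n$ acts by relabeling, and deleting the point labeled $n+1$ induces an $S_n$--equivariant map
\[\phi_n\colon H^i(C_n(M);\Q)\to H^i(C_{n+1}(M);\Q).\]
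The dimensions of these spaces usually grow with $n$. Church \cite{Ch} showed that their decomposition into irreducibles nevertheless stops changing, whether $M$ is open or closed. All coefficients below are rational.

\para{Representation stability and monotonicity}
Write $L_\mu$ for the irreducible $S_n$--representation indexed by a partition $\mu=(\mu_1\geq\mu_2\geq\cdots)$ of $n$, and put $\mu^+=(\mu_1+1,\mu_2,\ldots)$. In the notation of \cite{Ch}, $L_\mu$ and $L_{\mu^+}$ are $V(\lambda)_n$ and $V(\lambda)_{n+1}$, where $\lambda=(\mu_2,\mu_3,\ldots)$.

\begin{definition}[\cite{CF,Ch}]\label{def:stable}
Let $V_n$ be finite-dimensional $S_n$--representations with $S_n$--equivariant maps $\phi_n\colon V_n\to V_{n+1}$. The sequence is \emph{uniformly representation stable for $n\geq N$} if, whenever $n\geq N$:
\begin{enumerate}[I.]
\item $\phi_n$ is injective;
\item the image of $\phi_n$ generates $V_{n+1}$ under $S_{n+1}$;
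\item if $V_n\cong\bigoplus_\mu L_\mu^{\oplus a_\mu}$, then $V_{n+1}\cong\bigoplus_\mu L_{\mu^+}^{\oplus a_\mu}$.
\end{enumerate}
It is \emph{monotone for $n\geq N$} if, whenever $n\geq N$ and $W\cong L_\mu^{\oplus k}$ is a subrepresentation of $V_n$, the $S_{n+1}$--representation generated by $\phi_n(W)$ contains $L_{\mu^+}^{\oplus k}$.
\end{definition}

\para{Cohomology of ordered configuration spaces}
We prove the main theorem of \cite{Ch} in full.

\begin{main}[Church]
Let $M$ be a connected orientable manifold of dimension $d\geq2$ with $\dim H^*(M;\Q)<\infty$, and let $i\geq0$. Then $\{H^i(C_n(M);\Q)\}$ is monotone and uniformly representation stable for $n\geq 2i$ if $d\geq3$, and for $n\geq4i$ if $d=2$.
\end{main}

\para{Previous work}
Church starts from Totaro's description \cite{To} of the Leray spectral sequence of $C_n(M)\hookrightarrow M^n$, which rests on the cohomology of $C_n(\R^d)$. He decomposes the $E_2$ page into induced representations, proves that these are monotone by a calculation with polytabloids, and follows the result from page to page.

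The work closest to ours is that of Church--Ellenberg--Farb \cite{CEF}. They shortened this argument by introducing FI-modules and two invariants, the \emph{weight} and the \emph{stability degree}, which together control the stable range. They bounded both invariants for $d\geq3$, and Jim\'enez Rolland \cite{JR} treated surfaces. These bounds are still extracted from Totaro's spectral sequence.

Arabia \cite{Ar} proved Theorem~1, and extended it to pseudomanifolds, using a different spectral sequence. Petersen \cite{Pe} and Tosteson \cite{Tos} obtained stability for more general spaces from spectral sequences of stratifications and lattices. Integral bounds on generators and relations have been proved with FI-hyperhomology; see Miller--Wilson \cite{MW}, Bahran \cite{Ba} and Gu\`es \cite{Gu}.

\para{Our approach}
We keep the two invariants of \cite{CEF}, but bound them by looking only at the map $C_{n+1}(M)\to C_n(M)$. The cokernel of pullback along this map, on cochains, is called the \emph{derivative}. A Gysin sequence builds the $i$th cohomology of the derivative out of cohomology of configuration spaces in degrees less than $i$. Theorem~\ref{thm:derivative} shows that bounds on the derivative pass to the original complex at a cost of one, so the bounds follow by induction.

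Beyond basic homological algebra, we quote only the K\"unneth and Leray--Hirsch theorems, the Thom class of the diagonal, the local triviality of the forgetful map, and the branching rule. No result about FI-modules is assumed.

\para{Sources}
Proposition~\ref{prop:criterion} is essentially \cite[Proposition 3.3.3]{CEF}; we include a proof by counting dimensions. Induction on the derivative is a familiar method for FI-modules, see for instance Church--Ellenberg \cite{CE}. The exact sequence in Step~1 is a form of the standard Gysin sequence of the Fadell--Neuwirth bundle \cite{FN}. The commutation rule for the transfer in Section~\ref{sec:derivative} is of the kind used by Dold \cite{Do}, and Randal-Williams \cite{RW} used transfers to prove stability for unordered configurations in closed manifolds. What we have not found elsewhere is Theorem~\ref{thm:derivative} and the resulting proof of Theorem~1.

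\para{Shortcomings}
We divide by integers, so the argument gives no integral information. We also do not reprove the separate range $n>i$ that \cite[Corollary 3]{Ch} obtains for unordered configurations on surfaces; for these, Step~3 gives $n\geq 2i$.

\section{Representation stability and monotonicity}

\subsection{Weight and coinvariants}

An \emph{FI-module} is a functor $S\mapsto V_S$ from finite sets and injections to vector spaces. It gives $S_n$--representations $V_n=V_{[n]}$, with maps $\phi_n$ induced by $[n]\subset[n+1]$. Graded FI-modules and \emph{FI-complexes} (of cochains) are defined in the same way.

\para{Weight}
The \emph{branching rule} \cite[Theorem 2.8.3]{Sa} says that the restriction of $L_\mu$ to $S_{n-1}$ is the sum of the $L_\nu$ with $\nu$ obtained from $\mu$ by removing one box. Likewise, its induction to $S_{n+1}$ is the sum of the $L_\eta$ with $\eta$ obtained by adding one box.

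The \emph{weight} of $L_\mu$ is $n-\mu_1$. Thus restriction lowers weights by $0$ or $1$, and induction raises them by $0$ or $1$. A representation has \emph{weight $\leq s$} if all of its irreducible constituents do, and an FI-module has weight $\leq s$ if every $V_n$ does. For $s<0$ this means that it is zero. Weight bounds pass to subobjects, quotients and extensions.

\para{Coinvariants}
For a finite set $A$, put
\[V_{A,m}=(V_{A\sqcup[m]})_{S_m}\quad\text{for }m\geq0,\qquad V_{A,m}=0\quad\text{for }m<0.\]
The inclusion $[m]\subset[m+1]$ induces a map
\[x\colon V_{A,m}\to V_{A,m+1}.\]
Over $\Q$ the functor $V\mapsto V_{A,m}$ is exact, so it commutes with cohomology. We say that $V$ has \emph{stability degree $\leq s$} if $x$ is bijective for all $A$ and all $m\geq s$.

\begin{proposition}\label{prop:criterion}
Let $s\geq0$ be an integer, and let $V$ be an FI-module with each $V_n$ finite-dimensional. If $V$ has weight $\leq s$ and stability degree $\leq s$, then $\{V_n\}$ is monotone and uniformly representation stable for $n\geq2s$.
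\end{proposition}

\begin{proof}
Fix $n\geq2s$. For $s\leq m\leq n$, the map $\phi_n$ induces an isomorphism
\begin{equation}\label{eq:iso}
(V_n)_{S_m}\xrightarrow{\ \cong\ }(V_{n+1})_{S_{m+1}},
\end{equation}
where both groups fix the first $n-m$ letters. By the branching rule, $f(\mu,m):=\dim (L_\mu)_{S_m}$ counts the ways to grow $\mu$ from the single row $(m)$, one box at a time. It is positive exactly when $\mu_1\geq m$, and
\begin{equation}\label{eq:count}
f(\mu,m)=f(\mu^+,m+1)\qquad\text{if }\mu_2\leq m\leq\mu_1.
\end{equation}
Indeed, on both sides we add the same lower rows, together with $\mu_1-m$ boxes in the first row that have no box beneath them.

Let $0\neq W\cong L_\mu^{\oplus k}$ be a subrepresentation of $V_n$, and take $m=\mu_1\geq n-s\geq s$. The representation $W'$ generated by $\phi_n(W)$ is a quotient of $\Ind_{S_n}^{S_{n+1}}W$, so its constituents come from adding a box to $\mu$. Among these only $\mu^+$ has a first row longer than $m$. Hence $\dim W'_{S_{m+1}}=k'f(\mu^+,m+1)$, where $k'$ is the multiplicity of $L_{\mu^+}$ in $W'$. By \eqref{eq:iso}, the space $W_{S_m}$, of dimension $kf(\mu,m)$, embeds in $W'_{S_{m+1}}$. So $k\leq k'$ by \eqref{eq:count}, which proves monotonicity.

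Now take $m=n-s$, and let $a_\mu$ and $b_\eta$ be the multiplicities in $V_n$ and $V_{n+1}$. Every $\mu$ that occurs has $\mu_2\leq s\leq m\leq\mu_1$, so \eqref{eq:iso} and \eqref{eq:count} give
\[\sum_\mu a_\mu\, f(\mu^+,m+1)=\sum_\eta b_\eta\, f(\eta,m+1).\]
Monotonicity gives $a_\mu\leq b_{\mu^+}$, and the weight bound gives $f(\eta,m+1)>0$ whenever $b_\eta>0$. Therefore $a_\mu=b_{\mu^+}$ for all $\mu$, and all other $b_\eta$ vanish. This is Condition~III. Finally, monotonicity shows that $\ker\phi_n$ contains no irreducible, which is Condition~I. It also shows that the representation generated by $\im\phi_n$ contains $\bigoplus_\mu L_{\mu^+}^{\oplus a_\mu}\cong V_{n+1}$, which is Condition~II.
\end{proof}

\subsection{Derivatives}

For a real number $k$, call a map of graded vector spaces a \emph{$k$--equivalence} if it is bijective in degrees $\leq k$ and injective in degrees $\leq k+1$. A map of complexes is a $k$--equivalence if it induces one on cohomology. Direct sums and retracts of $k$--equivalences are $k$--equivalences, and raising all degrees by $j$ turns a $k$--equivalence into a $(k+j)$--equivalence. We use the five lemma in the following form: given a map between two long exact sequences of the shape
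\[\cdots\to X^i\to Y^i\to Z^i\to X^{i+1}\to\cdots,\]
if it is a $k$--equivalence on $X$ and on $Z$, then it is one on $Y$.

Let $\star$ denote an extra label. An FI-complex $K$ is \emph{torsion-free} if the map $p\colon K_S\to K_{S\sqcup\star}$ induced by inclusion is injective for every $S$. Its \emph{derivative} is then the FI-complex $DK$ defined by
\begin{equation}\label{eq:D}
0\to K_S\xrightarrow{\ p\ }K_{S\sqcup\star}\to (DK)_S\to0.
\end{equation}

\begin{theorem}\label{thm:derivative}
Let $K$ be a torsion-free FI-complex.
\begin{enumerate}[(a)]
\item Let $s\geq0$ be an integer. If $H^i(DK)$ has weight $\leq s-1$ and $H^{i-1}(DK)$ has weight $\leq s$, then $H^i(K)$ has weight $\leq s$.
\item Let $m\geq0$. If $x\colon (DK)_{A,m-1}\to(DK)_{A,m}$ is a $k$--equivalence, then so is $x\colon K_{A,m}\to K_{A,m+1}$.
\end{enumerate}
\end{theorem}

The proof is purely algebraic and is given in Section~\ref{sec:derivative}.

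\section{Ordered configuration spaces}

\subsection{Outline of proof}

Let $M$ be as in Theorem~1, and abbreviate $C_S(M)$ to $C_S$. No smooth structure is needed. We may assume that $M$ has no boundary, since a collar shows that passing to the interior preserves the homotopy type of each $C_S$. Let $K_S$ be the singular cochain complex of $C_S$. Forgetting and relabeling points makes $K$ an FI-complex, and we write $V^i=H^i(K)$. Put $\eps=1$ if $d\geq3$ and $\eps=2$ if $d=2$, so that
\begin{equation}\label{eq:eps}
\eps\geq1\qquad\text{and}\qquad\eps(d-1)\geq2.
\end{equation}
Define graded FI-modules $F$ and $G$ by
\[F^i_S=\bigoplus_{j\geq1}V^{i-j}_S\otimes H^j(M),\qquad\qquad G^i_S=\bigoplus_{t\in S}V^{i-d+1}_S.\]
On $G$, an injection $g\colon S\to T$ sends summand $t$ to summand $g(t)$ by the map induced on $V$.

\begin{stepone}
The complex $K$ is torsion-free, each $V^i_S$ is finite-dimensional, and there is a long exact sequence of FI-modules
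\begin{equation}\label{eq:gysin}
\cdots\to F^i\to H^i(DK)\to G^i\to F^{i+1}\to\cdots.
\end{equation}
\end{stepone}

\begin{steptwo}
For every $i$, the FI-module $V^i$ has weight $\leq\eps i$.
\end{steptwo}

\begin{stepthree}
For every finite set $A$ and integer $m$, the map $x\colon V^*_{A,m}\to V^*_{A,m+1}$ is an $(m/\eps)$--equivalence.
\end{stepthree}

Step~3 shows that $V^i$ has stability degree $\leq\eps i$. Given the three steps, Proposition~\ref{prop:criterion} with $s=\eps i$ yields monotonicity and uniform representation stability for $n\geq2\eps i$, which is Theorem~1.

\subsection{The derivative (Step 1)}

The space $C_{S\sqcup\star}$ is an open subset of $C_S\times M$, and the projection
\[(C_S\times M,\ C_{S\sqcup\star})\to C_S\]
is a fiber bundle pair whose fiber over $z$ is $(M,\,M\setminus z(S))$. As in \cite{FN}, it is trivialized near $z$ by homeomorphisms of $M$ that move the points $z_t$ inside disjoint balls. In particular every singular simplex of $C_S$ lifts to $C_{S\sqcup\star}$, so $K$ is torsion-free.

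Let $\overline K_S$ be the cochain complex of $C_S\times M$ modulo the cochains pulled back from $C_S$. Let $R_S$ be the relative cochain complex of $(C_S\times M,\,C_{S\sqcup\star})$. Restriction of cochains to $C_{S\sqcup\star}$ is surjective, and no nonzero cochain pulled back from $C_S$ restricts to zero. So we have an exact sequence of FI-complexes
\begin{equation}\label{eq:ses}
0\to R\to\overline K\to DK\to0.
\end{equation}
Since $M$ is connected and has finite-dimensional cohomology, the K\"unneth theorem gives $H^i(\overline K)=F^i$.

An orientation of $M$ gives a Thom class $u\in H^d(M\times M,\,M\times M\setminus\Delta)$, which restricts to a generator of $H^d(M,M\setminus y)$ for each $y\in M$ \cite[\S6.2]{Sp}. For $t\in S$, let $u_t\in H^d(R_S)$ be its pullback under $(z,y)\mapsto(z_t,y)$. By excision, the $u_t$ restrict to a basis of $H^*(M,\,M\setminus z(S))$ for every $z$. The Leray--Hirsch theorem for pairs \cite[Theorem 4D.8]{Ha} says that finitely many classes restricting to a basis on every fiber form a basis over the cohomology of the base. Thus
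\[H^{i+1}(R_S)=\bigoplus_{t\in S}V^{i+1-d}_S\cdot u_t.\]
An injection $g$ carries $u_t$ to $u_{g(t)}$, so $H^{i+1}(R)=G^i$ as FI-modules. The long exact sequence of \eqref{eq:ses} is therefore \eqref{eq:gysin}.

Finally, $C_\emptyset$ is a point, and $V^i_S\to V^i_{S\sqcup\star}\to H^i(DK)_S$ is exact. So \eqref{eq:gysin} and induction on $|S|$ show that every $V^i_S$ is finite-dimensional.\qed

\subsection{Weight (Step 2)}

We induct on $i$, noting that $V^i=0$ for $i<0$. Let $i\geq0$. By induction and \eqref{eq:eps}, $F^i$ has weight $\leq\eps(i-1)\leq\eps i-1$. We have $G^i_0=0$, and for $n\geq1$,
\[G^i_n\cong\Ind_{S_{n-1}}^{S_n}\Res^{S_n}_{S_{n-1}}V^{i-d+1}_n.\]
So $G^i$ has weight $\leq\eps(i-d+1)+1\leq\eps i-1$. By \eqref{eq:gysin}, $H^i(DK)$ has weight $\leq\eps i-1$. For the same reason $H^{i-1}(DK)$ has weight $\leq\eps(i-1)-1$. Now apply Theorem~\ref{thm:derivative}(a) with $s=\eps i$.\qed

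\subsection{Coinvariants (Step 3)}

We induct on $m$, for all $A$ at once. For $m<0$ the claim holds because the source is zero and the target vanishes in negative degrees. Let $m\geq0$. For every integer $l$ we have
\[F^i_{A,l}=\bigoplus_{j\geq1}V^{i-j}_{A,l}\otimes H^j(M),\qquad\qquad
G^i_{A,l}=\Big(\bigoplus_{t\in A}V^{i-d+1}_{A,l}\Big)\oplus V^{i-d+1}_{A\sqcup\star,\,l-1}.\]
The last term comes from the summands indexed by $t\in[l]$: they are permuted transitively by $S_l$, so their coinvariants are those of the summand $t=1$ under its stabilizer $S_{l-1}$, and we rename the label $1$ as $\star$. Both decompositions are compatible with $x$.

By induction, $x\colon F_{A,m-1}\to F_{A,m}$ is an $\big(\frac{m-1}{\eps}+1\big)$--equivalence, and $x\colon G_{A,m-1}\to G_{A,m}$ is an $\big(\frac{m-2}{\eps}+d-1\big)$--equivalence. Both numbers are at least $m/\eps$ by \eqref{eq:eps}. The five lemma, applied to the coinvariants of \eqref{eq:gysin}, shows that $x\colon(DK)_{A,m-1}\to(DK)_{A,m}$ is an $(m/\eps)$--equivalence. Now apply Theorem~\ref{thm:derivative}(b).\qed

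\section{From the derivative to the complex}\label{sec:derivative}

It remains to prove Theorem~\ref{thm:derivative}.

\begin{proof}[Proof of Theorem~\ref{thm:derivative}(a)]
Put $V=H^i(K)$. By \eqref{eq:D} there are exact sequences of $S_n$--representations
\[H^{i-1}(DK)_n\to V_n\xrightarrow{\ \phi_n\ }V_{n+1}\to H^i(DK)_n.\]
So for every $n$, $\ker\phi_n$ has weight $\leq s$ and $\coker\phi_n$ has weight $\leq s-1$.

Suppose that $U\subset V_n$ is irreducible of weight $>s$. Then $U$ is nontrivial, and $n\geq2$. All constituents of its restriction to $S_{n-1}$ have weight $\geq s$, so $U$ maps to zero in $\coker\phi_{n-1}$. Hence $\phi_n(U)\subset\im(\phi_n\phi_{n-1})$. The transposition $(n\ \ n+1)$ fixes $[n-1]$ pointwise, so it acts trivially on this image.

Therefore $\phi_n(U)$, which is preserved by $S_n$, is a representation of $S_{n+1}$ on which a transposition acts trivially. All transpositions are conjugate, so the whole group acts trivially. Since $U$ is irreducible and nontrivial, $\phi_n(U)=0$. This contradicts the bound on the weight of $\ker\phi_n$.
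\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivative}(b)]
Put $X_l=K_{A,l}$, $Y_l=K_{A\sqcup\star,\,l}$ and $Z_l=(DK)_{A,l}$. By \eqref{eq:D} we have exact sequences
\[0\to X_l\xrightarrow{\ p\ }Y_l\to Z_l\to0\]
that commute with $x$. We will exhibit $x\colon X_m\to X_{m+1}$ as a retract of a $k$--equivalence.

Let $\tau\colon Y_l\to X_{l+1}$ be induced by renaming $\star$ as $l+1$. Let $\partial\colon X_{l+1}\to Y_l$ be the \emph{transfer}: the sum, over $j\in[l+1]$, of the maps that rename $j$ as $\star$ and renumber the other elements of $[l+1]$ by $[l]$. The choice of renumbering does not matter in $Y_l$. A permutation of $[l+1]$ only reorders the sum, so $\partial$ is well defined on coinvariants. For $l<0$ both maps are zero. These chain maps satisfy
\begin{equation}\label{eq:relations}
\tau p=x,\qquad \tau x=x\tau,\qquad \tau\partial=l\ \text{ on }X_l\ \ (l\geq0),\qquad \partial x=p+x\partial.
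\end{equation}
The first three hold because permutations of the numbered labels act trivially on coinvariants. In the fourth, $p$ is the term of $\partial x$ in which the newly added label is renamed $\star$, and the other terms add up to $x\partial$.

Consider the complex
\[P=(X_m\oplus Y_{m-1})\big/\{(xz,-pz): z\in X_{m-1}\}\]
and the map $h\colon P\to Y_m$ given by $h(v,w)=pv+xw$. Since $p$ is injective, there is an exact sequence $0\to X_m\to P\to Z_{m-1}\to0$. The map $h$ carries it to $0\to X_m\to Y_m\to Z_m\to0$, inducing the identity on the left and $x$ on the right. So $h$ is a $k$--equivalence by the five lemma.

Define $\alpha(v)=(v,\partial v)$ and $\beta(v,w)=v+\tau w$. By \eqref{eq:relations}, $\beta$ is well defined on $P$, and the diagram
\[\xymatrix{
X_m\ar[r]^{\alpha}\ar[d]_{x}&P\ar[r]^{\beta}\ar[d]_{h}&X_m\ar[d]^{x}\\
X_{m+1}\ar[r]^{\partial}&Y_m\ar[r]^{\tau}&X_{m+1}
}\]
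commutes. Each row composes to multiplication by $m+1$, which is invertible in $\Q$. Thus $x\colon X_m\to X_{m+1}$ is a retract of $h$, and so it is a $k$--equivalence.
\end{proof}

\end{document}
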